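\documentclass[aps,pre,onecolumn,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\medskip\noindent{\bf #1.-- }}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Coherent hopping lowers the delocalization threshold of the quantum Sinai-Derrida ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow modes of a ring with random asymmetric transition rates turn from over-damped to under-damped at a critical bias $f_c$. For the Lindblad version of this ring it has been argued that coherent hopping leaves $f_c$ unchanged when the ring is long. We prove that it lowers $f_c$. The slow eigenvalues obey an exact $2\times2$ transfer-matrix equation. From it we obtain their limiting distribution in the complex plane, for a weak stochastic field of variance $\sigma^2$, any hopping frequency, and any bounded Anderson potential. The threshold is $f_c=(\avg{a^2}/\avg{a})\,\sigma^2/4$, where $a$ is the local fraction of the current that is carried by stochastic transitions. We evaluate this ratio for a weak potential and bound it sharply in general.
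\end{abstract}

\maketitle

\section{Introduction}

In the model of Sinai and Derrida \cite{Sinai,Derrida,BCGL} a particle hops along a chain with random rates $w^\pm_x$. The stochastic field $f_x=\ln(w_x^+/w_x^-)$ has mean $f$ and variance $\sigma^2$. When the chain is closed into a ring, its slow relaxation rates become complex above a critical bias. This is a delocalization transition of the Hatano-Nelson type \cite{HN}. Hurowitz and Cohen \cite{HC} located it at the point where the exponent of the anomalous drift equals $1/2$. For weak disorder this gives $f_c=\sigma^2/4$.

Shapira and Cohen \cite{SC} added coherent hopping, with frequency $c$, by means of a Lindblad equation. Avnit and Cohen \cite{AC} studied the transition in a minimal version of that model. They kept the nearest off-diagonal elements of the probability matrix, and found that $c$ acts as resistor-network disorder, which localizes modes far from the bottom of the band. Such disorder does not move the threshold, and they concluded that $f_c$ is independent of $c$ for long rings.

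Here we solve the threshold problem for the model of \cite{AC}, with no truncation and no expansion in $c$. The result is
\begin{equation}\label{eFc}
f_c=\frac{a_2}{a_1}\,\frac{\sigma^2}{4},
\end{equation}
where $a_1$ and $a_2$ are the first two moments of the fraction of the current that crosses a bond stochastically. The ratio $a_2/a_1$ is smaller than one for every $c\neq0$. If the potential is weak, then
\begin{equation}\label{eFcClean}
f_c=\left[1+\frac{c^2}{2\nu(2\nu+\gamma)}\right]^{-1}\frac{\sigma^2}{4},
\end{equation}
where $\nu$ is the stochastic hopping rate and $\gamma$ is the on-site decoherence rate. The reason is that the coherent channel is symmetric, so it dilutes the stochastic field. Dilution by a factor $a$ multiplies the mean by $a$ and the variance by $a^2$. We prove Eq.~(\ref{eFc}) as part of a limit theorem that also gives the location and the density of the slow eigenvalues.

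\sect{Outline}
Section II defines the model, and Section III eliminates the coherences. The theorem is stated in Section IV. Section V derives the effective disorder, and Section VI proves the theorem. The dependence on $c$ is worked out in Section VII. The summary relates the result to earlier work and states its limits. Three appendices contain the technical estimates.

\section{The model}

The ring has $N$ sites, and $|x-y|$ denotes distance along it. Bond $x$ connects sites $x$ and $x+1$. Its forward and backward rates are
\begin{equation}
w_x^\pm=\nu e^{\pm f_x/2},\qquad f_x=f+\sigma\xi_x .
\end{equation}
The $\xi_x$ are bounded, independent and identically distributed (i.i.d.), with zero mean and unit variance. The Hamiltonian is
\begin{equation}
H=\frac c2\sum_x\big(|x{+}1\rangle\langle x|+|x\rangle\langle x{+}1|\big)+\sum_xU_x|x\rangle\langle x| .
\end{equation}
Here $U_x=\sigma_Uu_x$, where the $u_x$ are bounded, i.i.d., and independent of the $\xi_x$. The generator of \cite{AC}, with uniform $\nu>0$ and $\gamma\ge0$, is
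\begin{align}
(\mathcal L\rho)_{xy}={}&-i[H,\rho]_{xy}+i\mathcal E\,\frac N{2\pi}\sin\Big(\frac{2\pi(x-y)}N\Big)\rho_{xy}-\frac{\Gamma_x+\Gamma_y}2\rho_{xy}\nonumber\\
&+\delta_{xy}\big(w^+_{x-1}p_{x-1}+w_x^-p_{x+1}+\gamma p_x\big).\label{eL}
\end{align}
In this expression $p_x=\rho_{xx}$, $\Gamma_x=\gamma+w_x^++w_{x-1}^-$, and $\mathcal E$ is the coherent bias. The eigenvalue equation is $\mathcal L\rho=-\lambda\rho$. We set
\begin{equation}
\gamma_0=2\nu+\gamma,\qquad g=\frac{c^2}{2\gamma_0},\qquad a_0=\frac{\nu}{\nu+g}.
\end{equation}

Angular brackets denote the disorder average. The positive constants $C$ and $\kappa$ may change from line to line. They, and the constants in $O(\cdot)$, are independent of $N$, of $\sigma$ and of the sample. We assume $|f|\le C\sigma^2$. We fix a small number $\delta$, and consider only $|f_x|\le\delta$ and $|\lambda|\le\delta^2$.

\section{The coherent current}

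Let $\varrho$ be the off-diagonal part of $\rho$, regarded as a vector with the Hilbert-Schmidt product. The off-diagonal block of $\mathcal L$ has the form $-(\Gamma+i\Omega)$. Here $\Gamma$ multiplies $\varrho_{xy}$ by $(\Gamma_x+\Gamma_y)/2$, and the Hermitian operator $\Omega$ contains the commutator and the bias. Define the isometry
\begin{equation}
V\chi=\frac{i}{\sqrt2}\sum_x\chi_x\big(|x{+}1\rangle\langle x|-|x\rangle\langle x{+}1|\big),
\end{equation}
and write $(\nabla p)_x=p_{x+1}-p_x$. The off-diagonal part of the eigenvalue equation is $(\Gamma+i\Omega-\lambda)\varrho=(c/\sqrt2)V\nabla p$. The coherent current is $-(c/\sqrt2)V^\dagger\varrho$. It therefore equals $-G\nabla p$, where
\begin{equation}\label{eG}
G(\lambda)=\frac{c^2}2\,V^\dagger(\Gamma+i\Omega-\lambda)^{-1}V .
\end{equation}
The inverse exists because the Hermitian part of $\Gamma+i\Omega-\lambda$ is at least $\nu$. For the same reason the Hermitian part of $G$ is non-negative.

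For real $\lambda$ the matrix $G$ is real, since $\mathcal L$ preserves hermiticity. It is also symmetric, since the transposition $\varrho\mapsto\varrho^T$ reverses the signs of $\Omega$ and $V$, and so gives $G=G^\dagger$. To order $c^2$ it is diagonal,
\begin{equation}\label{eG2}
G_{xx}\approx\frac{c^2}2\,\frac{\gamma_x-\lambda}{(\gamma_x-\lambda)^2+\mathcal E_x^2},
\end{equation}
with $\gamma_x=(\Gamma_x+\Gamma_{x+1})/2$ and $\mathcal E_x$ the field on the bond. Up to an overall sign, this is the rate correction printed in \cite{AC}. We work with the full matrix (\ref{eG}).

\sect{The population equations}
Put $b_x=w_x^+-w_x^-$, $\bar w_x=(w_x^++w_x^-)/2$ and $\bar p_x=(p_x+p_{x+1})/2$. The total current is $I=b\bar p-(\bar w+G)\nabla p$. With $s=-\lambda$, $j_x=-I_{x-1}$ and $R=(\bar w+G)^{-1}$, the eigenvalue problem becomes
\begin{equation}\label{eNonlocal}
p_{x+1}-p_x=\sum_yR_{xy}\,(b_y\bar p_y+j_{y+1}),\qquad j_{x+1}-j_x=s\,p_x .
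\end{equation}
Appendix A shows that $R_{xy}$ decays exponentially for every value of $c$.

\sect{The stochastic fraction}
Let $G^0$ be the matrix (\ref{eG}) for $\lambda=0$ and $f_x\equiv0$. Then $\Gamma=\gamma_0$, so $0\le G^0\le g$. Define
\begin{equation}\label{eA}
A=\nu(\nu+G^0)^{-1},\qquad a_x=\sum_yA_{xy}.
\end{equation}
The matrix $A$ is real and symmetric, and $a_0\le A\le1$. By Eq.~(\ref{eNonlocal}), a unit current requires $-\nu(\nabla p)_x=a_x$. Thus $a_x$ is the part of this current that crosses bond $x$ stochastically. We denote by $a_1$ and $a_2$ the limits of $\avg{a_x}$ and $\avg{a_x^2}$ as $N\to\infty$ and $\mathcal E\to0$. They exist by Appendix A, and $a_1\geq a_0$, $a_2\geq a_0^2$.

\section{The relaxation spectrum}

The natural variables are
\begin{equation}\label{eScale}
\varepsilon=\frac{a_2\sigma^2}4,\qquad L=N\varepsilon,\qquad D=\frac\nu{a_1},\qquad z=\frac\lambda{D\varepsilon^2},\qquad \mu=\frac{2a_1f}{a_2\sigma^2}.
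\end{equation}
We take the limit
\begin{equation}\label{eLimit}
\sigma\to0,\qquad L\to\infty,\qquad\mathcal E\to0,
\end{equation}
with $\nu,\gamma,c$ and $\mu>0$ fixed. There is no condition on the relative rates. The strength $\sigma_U$ tends to a finite value, possibly zero, at which $a_1$ and $a_2$ are evaluated. In \cite{AC} one has $\mathcal E=T_{\rm bath}f$ and $\sigma_U\propto T_{\rm bath}\sigma$. This choice is covered both at fixed $T_{\rm bath}$ and at fixed $\sigma_U$.

In terms of modified Bessel functions, let
\begin{equation}\label{eOmega}
\omega(z)=\frac{k\,K_{\mu-1}(k)}{K_\mu(k)},\qquad k=\sqrt{-z}.
\end{equation}
This is the Lyapunov function of the classical continuum model \cite{MW,BCGL,CGG}. It is analytic off $[0,\infty)$, and $\re\omega$ is continuous in the whole plane. Define the set $\Sigma_\mu$ to be $[0,\infty)$ for $\mu\le1/2$, and $\{z:\re\omega(z)=0\}$ for $\mu>1/2$.

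\medskip\noindent
{\bf Theorem.} {\em Let $z_n$ be the scaled eigenvalues of $-\mathcal L$, counted with multiplicity. In the limit (\ref{eLimit}) the following statements hold.

(i) A compact set that is disjoint from $\Sigma_\mu$ contains no $z_n$, with probability tending to one.

(ii) For every continuous test function of compact support, in probability,
\begin{equation}\label{eDensity}
\frac1L\sum_n\delta(z-z_n)\ \longrightarrow\ \frac1{2\pi}\nabla_z^2\max\{\re\omega(z),0\}.
\end{equation}

(iii) For $\mu\le1/2$ the limit lies on the real axis, with the integrated density $\mathcal N$ of Eq.~(\ref{eN}). For $\mu>1/2$ it lies on a curve that touches the real axis only at $z=0$, with density $|\omega'(z)|/2\pi$ per unit length.}
\medskip

For $\mu\le1/2$, therefore, all eigenvalues in a bounded window have $\im z\to0$. For $\mu>1/2$, all eigenvalues in an annulus around the origin stay away from the real axis, and their number is proportional to $L$. Setting $\mu=1/2$ in Eq.~(\ref{eScale}) gives Eq.~(\ref{eFc}).

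\sect{The shape of the curve}
Part (iii) concerns only the function $\omega$, and we prove it first. The real-to-complex change at $\mu=1/2$ in the classical continuum model was noted in \cite{HC}. The Stieltjes representation of $K_{\mu-1}/K_\mu$ \cite{Ismail}, integrated by parts, reads
\begin{equation}\label{eN}
\omega(z)=\int_0^\infty\ln\Big(1-\frac z\epsilon\Big)\,d\mathcal N(\epsilon),\qquad
\mathcal N(q^2)=\frac2{\pi^2\,[J_\mu^2(q)+Y_\mu^2(q)]}.
\end{equation}
We also use the following facts from Sec.~13.74 of \cite{Watson}. The sum $J_\mu^2+Y_\mu^2$ is decreasing. The product $q(J_\mu^2+Y_\mu^2)$ tends to $2/\pi$ strictly monotonically, from above if $\mu>1/2$ and from below if $\mu<1/2$.

Hence $\mathcal N$ is increasing. It follows that $\re\omega$ increases strictly, and without bound, with $|\im z|$. It is also positive on the negative axis and zero at the origin.

It remains to find the sign of $X(q)=\re\omega(q^2)$ for $q>0$. Bessel's equation gives $k\,d\omega/dk=\omega^2+2\mu\omega-k^2$. On the cut $|\im\omega|=\pi\mathcal N$, so
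\begin{equation}
qX'=X^2+2\mu X+q^2-\pi^2\mathcal N(q^2)^2 .
\end{equation}
Let $\mu\ne1/2$. By the quoted facts, at any zero of $X$ the derivative has the sign of $\mu-1/2$. On the other hand $\omega=k+\frac12-\mu+O(1/k)$, so $X(\infty)=\frac12-\mu$. A last zero of $X$ is then impossible, and $X$ has the sign of $\frac12-\mu$ for all $q>0$. For $\mu=1/2$ we have $\omega=k$ and $X=0$.

Thus for $\mu\le1/2$ the function $\re\omega$ is positive off the cut, and the right side of Eq.~(\ref{eDensity}) is $d\mathcal N$. For $\mu>1/2$ it is negative on the positive axis, and it vanishes at exactly one conjugate pair of points for each $\re z>0$. These points form the curve, and the jump of the normal derivative gives its density. This proves (iii). For $1/2<\mu<1$ we have $\omega\propto(-z)^\mu$ near the origin, so the curve leaves it at the angles $\pm\pi(1-\frac1{2\mu})$.

\section{Effective disorder}

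The nonlocal system (\ref{eNonlocal}) is exactly equivalent to a nearest-neighbor recursion,
\begin{equation}\label{eT}
\begin{pmatrix}p_{x+1}\\ j_{x+1}\end{pmatrix}=T_x\begin{pmatrix}p_x\\ j_x\end{pmatrix},\qquad
T_x=\begin{pmatrix}\alpha_x(s)&\beta_x(s)\\ s&1\end{pmatrix}.
\end{equation}
The coefficients are bounded and analytic for $|s|<\delta^2$, they are real for real $s$, and $\alpha_x=1+O(\delta)$. The eigenvalues in this disc are, with multiplicity, the roots of
\begin{equation}\label{eChar}
\det(1-M)=0,\qquad M=T_N\cdots T_1 .
\end{equation}
This holds for each sample, without taking any limit. The proof is in Appendix B. We now evaluate the coefficients.

\sect{The effective stochastic field}
Write $\alpha_x(0)=e^{\phi_x}$. The zero-current solution on the unwrapped ring obeys $\pi_{x+1}=e^{\phi_x}\pi_x$. Inserting it into Eq.~(\ref{eNonlocal}) gives
\begin{equation}\label{ePhi}
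e^{\phi_x}-1=\sum_yR_{xy}\,b_y\,\frac{\pi_y+\pi_{y+1}}{2\pi_x}.
\end{equation}
The last factor is at most $Ce^{\kappa|x-y|/2}$, and $b_y=\nu f_y+O(\sigma^3)$. Hence $\phi_x=O(\sigma)$. Substituting this estimate back, and using Eq.~(\ref{eRexp}), we get $\phi=Af+O(\sigma^2)$. One more substitution gives
\begin{equation}\label{ePhiExp}
\phi_x=\sum_yA_{xy}f_y+\psi_x+O(\sigma^3),\qquad\psi_x=\sum_{y,l}Q_{x;yl}f_yf_l .
\end{equation}
The kernel $Q$ depends on $U$ and $\mathcal E$, but not on the $f_y$. It is a finite sum of convolutions of the kernels of Appendix A, with polynomial weights in the distances. It therefore decays exponentially in $|x-y|+|x-l|$, and it inherits their locality and their continuity in $\mathcal E$.

The term $\psi_x$ is of the same order as the bias, so its mean matters. Reflection of the ring acts as
\begin{equation}
f_x\mapsto-f_{-x-1},\qquad U_x\mapsto U_{-x},\qquad\mathcal E\mapsto-\mathcal E .
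\end{equation}
It maps a zero-current solution to another one, with $\phi_x\mapsto-\phi_{-x-1}$. The derivation of Eq.~(\ref{ePhiExp}) applies to both, so $\sum_yQ_{x;yy}$ is odd under reflection. The law of $U$ is invariant under reflections and translations. Hence $\langle\sum_yQ_{x;yy}\rangle=0$ at $\mathcal E=0$, and
\begin{equation}\label{ePsi}
\avg{\psi_x}=O(\sigma^2|\mathcal E|+\sigma^4)=o(\sigma^2).
\end{equation}
The distribution of $\xi_x$ need not be symmetric for this conclusion.

Since $A$ is symmetric, the linear term summed over a long interval is $\sum_ya_yf_y$, up to boundary terms. Its mean per site is $a_1f$ and its variance per site is $a_2\sigma^2$. This is the origin of $\mu$ in Eq.~(\ref{eScale}).

\sect{The effective resistance}
At $s=0$, insert the solution with $p_x=0$ and $j\equiv1$ into Eq.~(\ref{eNonlocal}). This gives $\beta_x(0)=a_x/\nu+O(\sigma)$. For a strong potential we have no guarantee that each $a_x$ is positive. However, the decay of $A$ and the bound $A\ge a_0$ imply that the sum of $a_x$ over $m$ consecutive bonds is at least $ma_0-C$. We fix $m$ such that
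\begin{equation}
\bar a_x=\frac1m\sum_{i=0}^{m-1}a_{x+i}\ \ge\ \frac{a_0}2 .
\end{equation}
The bounded periodic function $h_x=(\nu m)^{-1}\sum_{i=0}^{m-1}\sum_{l=0}^{i-1}a_{x+l}$ satisfies $h_{x+1}-h_x=(\bar a_x-a_x)/\nu$.

We now replace $p_x$ by $p_x+h_xj_x$, which changes $M$ by a similarity transformation. By Cauchy's estimate, $\alpha_x$ and $\beta_x$ differ from their values at $s=0$ by $O(s)$. Each entry of the new $T_x$ therefore equals $1+O(s)$ times the corresponding entry of
\begin{equation}\label{eT0}
T_x^0=\begin{pmatrix}e^{\phi_x}&r_x\\ s&1\end{pmatrix},\qquad
r_x=\beta_x(0)+h_{x+1}-e^{\phi_x}h_x=\frac{\bar a_x}\nu+O(\sigma).
\end{equation}
For small $\sigma$ the $r_x$ lie between two positive constants. From here on we use the new variables.

\section{The delocalization threshold}

Let $S=\sum_x\phi_x$. For $\zeta>0$, let $Z(\zeta)$ be the trace of $T_N^0\cdots T_1^0$ at $s=D\varepsilon^2\zeta$. Appendix C proves that, in probability,
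\begin{equation}\label{eLLN}
\frac SL\to2\mu,\qquad\frac1L\ln Z(\zeta)\to2\mu+\omega(-\zeta).
\end{equation}
Every sequence obeying (\ref{eLimit}) has a subsequence along which Eq.~(\ref{eLLN}) holds almost surely for all rational $\zeta>0$. It is enough to prove (i) and (ii) along such subsequences, so the rest of the argument is deterministic.

For bounded $z$ we have $N|s|=O(L\varepsilon)=o(L)$. Comparing entries with Eq.~(\ref{eT0}) gives
\begin{equation}\label{eCompare}
|\det M|=e^{S+o(L)},\qquad|\trc M|\le e^{o(L)}Z(|z|).
\end{equation}
For $z<0$ all entries are positive, and $\trc M=e^{o(L)}Z(-z)$.

\sect{Separation of the multipliers}
Let $z$ range over a compact subset of $\mathbb C\setminus[0,\infty)$. Then $s=|s|e^{i\theta}$, with $\theta$ bounded away from $\pm\pi$. For $v=(p,j)$ define $\Theta(v)=\re(e^{-i\theta/2}p^*j)$. Direct multiplication, together with $2|s||p||j|\le|s|^{1/2}(|s||p|^2+|j|^2)$, gives
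\begin{equation}
\Theta(T_xv)-e^{\phi_x}\Theta(v)=\cos\frac\theta2\,\big(e^{\phi_x}|s||p|^2+r_x|j|^2\big)+O(|s|^{1/2})\big(|s||p|^2+|j|^2\big).
\end{equation}
For small $\sigma$ the right side is positive for all $v\ne0$. Hence $\Theta(Mv)>e^S\Theta(v)$. If $Mv=\Lambda v$, this reads $(|\Lambda|^2-e^S)\Theta(v)>0$. So no eigenvalue of $M$ lies on the circle $|\Lambda|=e^{S/2}$.

For $z<0$ the Perron eigenvector has $\Theta>0$. The other eigenvector has components of opposite sign, so it has $\Theta<0$. By continuity in $z$, the two eigenvalues obey
\begin{equation}
|\Lambda_-|<e^{S/2}<|\Lambda_+|
\end{equation}
on any fixed compact part of the cut plane. In particular they are analytic there.

\sect{Continuation from the negative axis}
The function $F(z)=L^{-1}(\ln|\Lambda_+|-S/2)$ is positive and harmonic, and $F(z^*)=F(z)$. For $z<0$ both multipliers are positive, so $\Lambda_+\le\trc M\le2\Lambda_+$. By Eq.~(\ref{eLLN}), $F\to\mu+\omega$ at the negative rationals.

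Harnack's inequality now makes the family $F$ precompact. Every limit is the real part of an analytic function that is real on the negative axis, and there it equals $\mu+\omega$. The limit is therefore unique. Using also Eq.~(\ref{eCompare}), we obtain
\begin{equation}\label{eMult}
\frac1L\ln|\Lambda_+|\to2\mu+\re\omega(z),\qquad\frac1L\ln|\Lambda_-|\to-\re\omega(z),
\end{equation}
locally uniformly on $\mathbb C\setminus[0,\infty)$.

\sect{Location of the eigenvalues}
Equation (\ref{eChar}) requires $\Lambda_+=1$ or $\Lambda_-=1$. The first is excluded because $|\Lambda_+|>e^{S/2}>1$. By Eq.~(\ref{eMult}), the second is excluded on compact parts of the cut plane where $\re\omega>0$. This proves (i) for $\mu\le1/2$.

For $\mu>1/2$ we must also treat the region $\re\omega<0$, which contains the positive axis. The function $L^{-1}\ln|\trc M|$ is subharmonic, and by Eq.~(\ref{eCompare}) it is locally bounded above. The positive part of its excess over $2\mu+\re\omega$ tends to zero off the cut, and hence in $L^1_{\rm loc}$. The mean-value inequality on small discs and the continuity of $\re\omega$ then give
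\begin{equation}
\frac1L\ln|\trc M|\le2\mu+\re\omega(z)+o(1),
\end{equation}
uniformly on compact sets, the cut included. Where $\re\omega<0$, the last term dominates in $\det(1-M)=1-\trc M+\det M$, and there is no root. This completes the proof of (i).

\sect{Density of the eigenvalues}
Consider the subharmonic function
\begin{equation}
\Psi(z)=\frac1L\ln\left|\frac{\det(1-M)}{\det M}\right|=\frac1L\ln\left|\Big(1-\frac1{\Lambda_+}\Big)\Big(1-\frac1{\Lambda_-}\Big)\right| .
\end{equation}
The left side of Eq.~(\ref{eDensity}) is $\nabla_z^2\Psi/2\pi$. By Eq.~(\ref{eCompare}), $\Psi$ is locally bounded above. By Eq.~(\ref{eMult}), it tends to $\max\{\re\omega,0\}$ almost everywhere.

A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ (Theorem 4.1.9 of \cite{Hormander}). So $\Psi$ converges in $L^1_{\rm loc}$, and its Laplacian converges as a positive measure. This proves (ii). $\square$

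\section{The effect of coherent hopping}

For every $c\neq0$ the threshold obeys
\begin{equation}\label{eBounds}
\frac\nu{\nu+g}\ \le\ \frac{f_c}{\sigma^2/4}\ \le\ 1-\frac{\nu\,g_U}{(\nu+g)(\nu+g-g_U)}\ <\ 1,
\qquad g_U=\frac{c^2}2\,\frac{\gamma_0}{\gamma_0^2+2\operatorname{Var}(U)} .
\end{equation}
For $\sigma_U\to0$ we have $g_U=g$. The two bounds then coincide and give Eq.~(\ref{eFcClean}). For example, $c=\nu$ and $\gamma=0$ give $4/5$ of the classical threshold. A random potential can raise $f_c$ above the value (\ref{eFcClean}), but never back to $\sigma^2/4$.

\sect{Derivation of the bounds}
Set $\mathcal E=0$, and let $\mathbf n$ be the normalized uniform vector. For a matrix $O$ write $[O]=\avg{\mathbf n^TO\mathbf n}$. Since $A$ is symmetric, $[A]\to a_1$ and $[A^2]\to a_2$. From $a_0\le A\le1$ we have $A^2\ge a_0A$, which is the lower bound. We also have
\begin{equation}
A-A^2\ge a_0(1-A),\qquad1-A\ge\frac{G^0}{\nu+g}.
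\end{equation}
The first inequality gives $a_2/a_1\le1-a_0(1-a_1)/a_1$. By the second, the upper bound follows once $[G^0]\ge g_U$.

The matrix $V\mathbf n$ is translation invariant, so it commutes with the hopping term. Hence $\|\Omega V\mathbf n\|^2=N^{-1}\sum_x(U_{x+1}-U_x)^2$, whose mean is $2\operatorname{Var}(U)$. Jensen's inequality in the variable $\Omega^2$ now gives
\begin{equation}
[G^0]=\frac{c^2}2\avg{(V\mathbf n)^\dagger\frac{\gamma_0}{\gamma_0^2+\Omega^2}\,V\mathbf n}\ \ge\ g_U .
\end{equation}

\sect{Weak hopping}
For small $c$, Eqs.~(\ref{eG2}) and (\ref{eA}) give
\begin{equation}
f_c=\left[1-\frac{c^2}{2\nu}\avg{\frac{\gamma_0}{\gamma_0^2+(U_{x+1}-U_x)^2}}+O(c^4)\right]\frac{\sigma^2}4 .
\end{equation}
The shift is thus present already in the regime $c\ll\nu$ of \cite{AC}, and it does not diminish with $N$. It comes from the mean of the coherent rate. The resistor-network disorder has a variance of order $c^4$.

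\sect{Short rings}
The threshold statistics in \cite{AC} were collected for $N\le64$, with a box distribution of width $0.01$. This corresponds to $L\sim10^{-4}$, far from the limit (\ref{eLimit}). The following heuristic argument, which is not part of the theorem, suggests why little dependence on $c$ was seen. For $L\ll1$, first-order perturbation theory makes the lowest doublet complex when $f$ exceeds the modulus of the Fourier component of $f_x$ at wavenumber $4\pi/N$. For a weak potential, coherent hopping multiplies both quantities by nearly the same factor $a_0$, which then cancels. The factor survives when the mean competes with the variance, that is, for $N\sigma^2\gg1$.

\section{Summary}

The classical ingredients of this work are known. The Bessel function (\ref{eOmega}) goes back to McCoy and Wu \cite{MW}, and it appears for diffusion in a random force field in \cite{BCGL}. Comets, Giacomin and Greenblatt \cite{CGG} proved the corresponding continuum limit for independent positive matrices. Goldsheid and Khoruzhenko \cite{GK} used potential theory to obtain the eigenvalue curves of tridiagonal non-Hermitian matrices, and Section VI follows their general strategy. The criterion $\mu=1/2$ is due to \cite{HC}.

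On the quantum side, effective rates of order $c^2$ were derived in \cite{SC,AC}, and more recently by Longhi \cite{Longhi}. The dilution of the field is implicit in those rates. Li, Yu and Zhang \cite{LYZ} studied a different open chain, with auxiliary states and no mean bias. They showed that its position distribution converges to that of diffusion in a Brownian potential. They too define the potential through a zero-current solution, and a reflection argument for the vanishing of the mean force is found in both \cite{Longhi} and \cite{LYZ}. Those two results concern spreading on a line, rather than the delocalization threshold of a biased ring.

The new results are the following.
{\bf (1)}~The slow Lindblad spectrum is given exactly by a $2\times2$ transfer matrix, for any $c$.
{\bf (2)}~Its limiting location and density are determined, including the absence of stray eigenvalues.
{\bf (3)}~The threshold is given by Eq.~(\ref{eFc}), for any bounded Anderson potential.
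{\bf (4)}~Coherent hopping always lowers the threshold, contrary to the conclusion of \cite{AC}.

The theorem is asymptotic in $\sigma$, as is the classical formula $f_c=\sigma^2/4$, and how small $\sigma$ must be depends on $c$. It describes the window $\lambda\sim D\varepsilon^2$. Below threshold it shows that the imaginary parts vanish on this scale, and it does not assert that every eigenvalue of a finite sample is exactly real. It does not resolve still smaller scales at fixed $\sigma$. Nor does it address modes with $\re\lambda\sim\nu$, so it is compatible with the enhanced localization of those modes reported in \cite{SC,AC}.

\appendix

\section{Locality of the coherent current}

We use the Combes-Thomas argument \cite{CT}. Let $X$ be a matrix on a ring or a torus, with Hermitian part at least $\nu$ and exponentially decaying off-diagonal elements. Conjugate it by $e^{\kappa d(\cdot,P)}$, where $d$ is the lattice distance and $P$ is any point. The diagonal is unchanged, and by the Schur test the rest changes by $O(\kappa)$ in norm. For small $\kappa$ the Hermitian part remains at least $\nu/2$, so
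\begin{equation}
|(X^{-1})_{PP'}|\le\frac2\nu\,e^{-\kappa d(P,P')}.
\end{equation}
Apply this first to $X=\Gamma+i\Omega-\lambda$, on the torus of pairs $(x,y)$ with the diagonal removed. Its off-diagonal elements connect only nearest neighbors and have modulus $|c|/2$. Apply it next to $X=\bar w+G$, noting that $\bar w_x\ge\nu$. The result is
\begin{equation}
|G_{xy}|+|R_{xy}|\le Ce^{-\kappa|x-y|}.
\end{equation}

Combine these bounds with the identity $X^{-1}-\tilde X^{-1}=X^{-1}(\tilde X-X)\tilde X^{-1}$. Three consequences follow, after decreasing $\kappa$.

First, changing the disorder at distances greater than $\ell$ from $x$ changes row $x$ of $R$ by at most $Ce^{-\kappa\ell}$ in the $\ell^1$ norm. At $\mathcal E=0$ the same comparison applies to rings of different lengths that agree within distance $\ell$ of $x$.

Second, the rows of $R$ are Lipschitz in $\sigma_U$ and in $\mathcal E$, uniformly in $N$. For $\mathcal E$, the perturbation at the point $(x,y)$ is bounded by the change in $\mathcal E$ times $|x-y|$, and this linear factor is absorbed by the exponentials.

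Third, $\Gamma_x=\gamma_0+\nu(f_x-f_{x-1})/2+O(\sigma^2)$ and $\bar w_x=\nu+O(\sigma^2)$. Iterating the identity at $\lambda=0$ therefore gives
\begin{equation}\label{eRexp}
\nu R_{xy}=A_{xy}+\sum_lA'_{xy;l}f_l+O\big(\sigma^2e^{-\kappa|x-y|}\big),\qquad|A'_{xy;l}|\le Ce^{-\kappa(|x-y|+|x-l|)} .
\end{equation}
The kernels $A$ and $A'$ are convolutions of the same resolvents, so they also have the first two properties. In particular, the limits $a_1$ and $a_2$ exist.

\section{The transfer matrix}

The construction is a lattice analogue of Ryabov's special solutions of equations with small delay \cite{Driver}. Extend the coefficients periodically to the integers. In the sum in Eq.~(\ref{eNonlocal}) use the copy of $y$ that is closest to $x$, sharing the weight equally in case of a tie. With $v_x=(p_x,j_x/\delta)$ the system reads
\begin{equation}\label{eB1}
v_{x+1}-v_x=\sum_y\mathcal A_{xy}v_y,\qquad\|\mathcal A_{xy}\|\le C\delta e^{-\kappa|x-y|}.
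\end{equation}

Given periodic matrices $B_x$, let $P_{yx}$ be the propagator from $x$ to $y$, forward or backward, of the recursion $v_{x+1}=(1+B_x)v_x$. We solve
\begin{equation}\label{eB2}
B_x=\sum_y\mathcal A_{xy}P_{yx}.
\end{equation}
Let $C_1=C\sum_ne^{-\kappa|n|/2}$, and consider the ball $\max_x\|B_x\|\le C_1\delta$. For small $\delta$ we have on this ball
\begin{equation}
\|P_{yx}\|\le e^{\kappa|x-y|/2},\qquad\|P_{yx}-\tilde P_{yx}\|\le C'|x-y|\,e^{\kappa|x-y|/2}\max_l\|B_l-\tilde B_l\| .
\end{equation}
So the right side of Eq.~(\ref{eB2}) maps the ball into itself, and it is a contraction with constant $O(\delta)$. The fixed point is a uniform limit of iterates. Hence it is analytic in $s$ and real for real $s$. Its second row is that of the continuity equation, which is already local. Undoing the rescaling of $j$ gives Eq.~(\ref{eT}). By Eq.~(\ref{eB2}), every solution of Eq.~(\ref{eT}) on the integers solves Eq.~(\ref{eB1}).

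For the converse, take any periodic sequence $v$ and put $e_l=v_{l+1}-(1+B_l)v_l$. Then
\begin{equation}
v_y=P_{yx}v_x+\operatorname{sgn}(y-x)\sum_{l=\min(x,y)}^{\max(x,y)-1}P_{y,l+1}\,e_l .
\end{equation}
Substituting this and using Eq.~(\ref{eB2}), we obtain the factorization
\begin{equation}
v_{x+1}-v_x-\sum_y\mathcal A_{xy}v_y=\big[(1-\mathcal B)e\big]_x ,
\end{equation}
where $\mathcal B$ has norm $O(\delta)<1$ in the maximum norm. The map $v\mapsto e$ has determinant $\pm\det(1-M)$.

The determinant of the system (\ref{eB1}) is thus $\det(1-M)$ times an analytic function without zeros. It is also $\det(\mathcal L+\lambda)$ times such a function. Indeed, eliminating $j$ from Eq.~(\ref{eNonlocal}) and eliminating $\varrho$ from Eq.~(\ref{eL}) give the same operator on $p$, and both eliminated blocks are invertible. This proves Eq.~(\ref{eChar}), with multiplicities.

\section{The growth rate}

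We prove Eq.~(\ref{eLLN}).

\sect{Averages}
The fields $a_x$, $a_x^2$, $\bar a_x$ and $\psi_x/\sigma^2$ are bounded. By Appendix A they depend exponentially weakly on distant disorder. Their covariances therefore decay exponentially, and their sums over $n$ sites have variance $O(n)$.

By Eq.~(\ref{ePhiExp}), $S=\sum_y(a_yf_y+\psi_y)+O(N\sigma^3)$, and the remainder is $o(L)$. By Eq.~(\ref{ePsi}) the sum has mean $2\mu L+o(L)$, and its variance is $O(L)$. Hence $S/L\to2\mu$.

\sect{Removing small errors}
The trace $Z$ is a polynomial in $e^{\phi_x}$, $r_x$ and $s$, with positive coefficients. It has degree at most one in each $e^{\phi_x}$, and each monomial contains equally many factors $r$ and $s$. Uniform errors $o(\sigma^2)$ in the $\phi_x$ therefore change $\ln Z$ by $o(L)$. Errors $O(\sigma)$ in the $r_x$ are bracketed by multiplying $\zeta$ by $1\pm C\sigma$, which is harmless because $\omega$ is continuous.

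So we may take $\phi=Af+\psi$ and $r=\bar a/\nu$. We may also cut off their dependence on the disorder beyond the distance $\sigma^{-1/2}$, at a cost below $\sigma^3$. The same estimate allows the constraint $\sum_xf_x=Nf$ used in \cite{AC}. Subtracting the sample mean shifts each $f_x$ by an amount of order $\sigma/\sqrt N=o(\sigma^2)$.

\sect{Blocks}
Rescale $j$ by $D\varepsilon$, so that the off-diagonal entries of $T_x^0$ become $\varepsilon Dr_x$ and $\varepsilon\zeta$. Fix $t>1$, and divide the ring into $\lfloor L/t\rfloor$ blocks whose lengths differ by at most one. Let $M_b$ be the product over block $b$, and let $\|\cdot\|$ denote the sum of the entries. Positivity gives
\begin{equation}\label{eSandwich}
\prod_b(M_b)_{22}\ \le\ Z\ \le\ \prod_b\|M_b\| .
\end{equation}

Within a block put $\Phi(\tau)=\sum_{x\le\tau/\varepsilon}\phi_x$. The symmetry and decay of $A$ give
\begin{equation}
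\Phi(\tau)=\sigma\sum_{x\le\tau/\varepsilon}a_x\xi_x+\sum_{x\le\tau/\varepsilon}(fa_x+\psi_x)+O(\sigma).
\end{equation}
The second sum is bounded, and it tends to $2\mu\tau$ uniformly in probability. Given $U$, the first sum has independent terms of size $O(\sigma)$, and its variance tends to $4\tau$ in probability. By the functional central limit theorem, $\Phi$ converges in law to $2\mu\tau+2W(\tau)$, where $W$ is a standard Brownian motion. By the Azuma-Hoeffding maximal inequality, $\Phi_*=\max|\Phi|$ has uniformly Gaussian tails. Also $\varepsilon D\sum_{x\le\tau/\varepsilon}r_x\to\tau$ uniformly in probability.

With $p=e^\Phi y$, the recursion is a discretization of
\begin{equation}\label{eODE}
\frac{dy}{d\tau}=e^{-\Phi}j,\qquad\frac{dj}{d\tau}=\zeta e^\Phi y .
\end{equation}
Its expansion in iterated sums converges term by term to the iterated integrals of Eq.~(\ref{eODE}), and it is dominated by the series of $\exp(Ce^{\Phi_*})$. Here $C$ may depend on $t$ and $\zeta$. Hence $M_b$ converges in law to the continuum propagator $\mathcal M(t)$ of $(p,j)$.

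Moreover $0\le\ln(M_b)_{22}\le\ln\|M_b\|\le Ce^{\Phi_*}$. These logarithms therefore have bounded second moments, and their means converge. Non-adjacent blocks are independent, because of the cutoff. By Chebyshev's inequality and Eq.~(\ref{eSandwich}), $L^{-1}\ln Z$ lies asymptotically between $t^{-1}\avg{\ln\mathcal M_{22}(t)}$ and $t^{-1}\avg{\ln\|\mathcal M(t)\|}$.

\sect{The continuum rate}
This last step is the standard calculation \cite{BCGL,CGG}. Put $k=\sqrt\zeta$ and $\eta=\ln(kp/j)$. Equation (\ref{eODE}) gives
\begin{equation}
d\eta=(2\mu-2k\sinh\eta)\,d\tau+2\,dW,\qquad d\ln j=ke^\eta\,d\tau .
\end{equation}
The stationary density of $\eta$ is $e^{\mu\eta-k\cosh\eta}/[2K_\mu(k)]$. Let $v(\tau)$ be the solution with $j(0)=1$ and stationary $\eta$. Then
\begin{equation}
\avg{\ln j(t)}=t\,\frac{kK_{\mu+1}(k)}{K_\mu(k)}=t\,[2\mu+\omega(-\zeta)].
\end{equation}

The entries of $\mathcal M$ are positive, so $\|\mathcal M(t)\|\le\|v(t)\|/\min\{p(0),1\}$, where $\|v\|=j(1+e^\eta/k)$. In the other direction, both entries of the second column of $\mathcal M(1)$ are at least $e^{-2\Phi_*}$, with the maximum taken over $[0,1]$. Hence $\mathcal M_{22}(t)\ge e^{-2\Phi_*}j(t)/\|v(1)\|$.

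All the extra factors have logarithms whose means are bounded uniformly in $t$. Both bounds on $L^{-1}\ln Z$ therefore equal $2\mu+\omega(-\zeta)+O(1/t)$. Letting $t\to\infty$ completes the proof.

\end{document}
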